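\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{A Dimension-Free Evans Theorem for Latin and Multi-Latin Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a form of Evans' embedding theorem that holds in all dimensions at once. Every partial Latin hypercube of order $r$ embeds in a Latin hypercube of the same dimension $d$ and of any order $n\ge r^{1+o(1)}$, where the error term does not depend on $d$. The exponent $1$ is best possible. The best explicit bound previously known for all $r$ and $d$ was $r^d$. A short part of the argument already gives the order $2r^2$ for $r\ge3$.

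Cavenagh, H\"am\"al\"ainen, Lefevre, and Stones conjectured that simple partial $\lambda$-Latin squares embed in simple $\lambda$-Latin squares of all large orders, and Bahmanian proved this. We prove the corresponding statement in every dimension, with the dimension-free bound $\lambda^{14}r^{1+o(1)}$. We also show that Evans' exact bound $2r$ fails in dimension five.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $d,r,\lambda$ are integers with
\[
d\ge2,\qquad r\ge2,\qquad \lambda\ge1,\qquad\text{and we put } q:=d+1,\quad [m]:=\{1,\dots,m\}.
\]
We record an entry of a $d$-dimensional array as a word of length $q$, formed by the $d$ coordinates of its cell and its symbol. Let $\Sigma$ be a finite alphabet. Words in $\Sigma^q$ are also called \emph{points}. A \emph{line in direction $i$} is a set of points obtained by fixing all positions except the $i$th.

A \emph{partial Latin hypercube} of dimension $d$ and order $|\Sigma|$, or briefly a \emph{code}, is a subset of $\Sigma^q$ that meets each line at most once. It is a \emph{Latin hypercube} if it meets each line exactly once. Latin hypercubes are the same objects as $d$-ary quasigroups and MDS codes of distance two. More generally, a set that meets each line in exactly $\lambda$ points is a \emph{simple $\lambda$-Latin hypercube}, and a set that meets each line in at most $\lambda$ points is a \emph{simple partial $\lambda$-Latin hypercube}. For $d=2$ these are the simple multi-Latin squares of \cite{Bah,CHLS}.

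We say that $P\subseteq\Sigma^q$ \emph{embeds} in $H\subseteq\Gamma^q$ if $\Sigma\subseteq\Gamma$ and $H\cap\Sigma^q=P$. This is slightly stronger than the usual requirement $P\subseteq H$.

Evans \cite{Evans} used Ryser's theorem \cite{Ryser} to show that a partial Latin square of order $r$ is contained in a Latin square of every order $n\ge2r$. That argument rests on matchings in bipartite graphs and does not carry over to higher dimensions, where even Hall's theorem \cite{Hall} on Latin rectangles fails (see \cite{BDKOW}). Cruse \cite{Cruse} proved in 1974 that finite embeddings nevertheless exist, and obtained the order $16r^4$ for cubes. Potapov \cite{Pot} obtained an order of at most $r^d$ in dimension $d$; see also \cite[Section 17.8]{PotBook}. For each fixed $d$, a bound $C(d)r$ follows from Keevash's partite decomposition theorem \cite[Theorem 1.7]{K2}, with a constant that grows very rapidly with $d$.

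All of these bounds tend to infinity with the dimension, even for $r=2$. We prove that the dimension can be removed from the bound altogether, and that the dependence on $r$ can be kept almost linear.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $d$ and $r$, every partial Latin hypercube of dimension $d$ and order $r$ embeds in a Latin hypercube of every order
\[
n\ge r\exp\big(C(\log r)^{4/5}\big).
\]
\end{theorem}

Cavenagh, H\"am\"al\"ainen, Lefevre, and Stones \cite[Conjecture 3.1]{CHLS} conjectured that there is a number $n(r,\lambda)$ such that every simple partial $\lambda$-Latin square of order $r$ extends to a simple $\lambda$-Latin square of each order $n\ge n(r,\lambda)$. Bahmanian \cite{Bah} confirmed this by proving a Ryser theorem for simple multi-Latin rectangles. Our next result shows that a single number $n(r,\lambda)$ serves in every dimension. Its case $\lambda=1$ is Theorem \ref{main}.

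\begin{theorem}\label{multi}
There is an absolute constant $C$ such that, for all $d$, $r$ and $\lambda$, every simple partial $\lambda$-Latin hypercube of dimension $d$ and order $r$ embeds in a simple $\lambda$-Latin hypercube of every order
\[
n\ge\lambda^{14}\,r\exp\big(C(\log r)^{4/5}\big).
\]
\end{theorem}

On the way we prove the following explicit bound, which is better for small $r$. It improves the bounds of Cruse and Potapov already for cubes.

\begin{theorem}\label{quad}
Every partial Latin hypercube of order $r\ge3$, of any dimension, embeds in a Latin hypercube of order $2r^2$, and in one of every order $n\ge4r^2$. Every partial Latin hypercube of order $2$ embeds in one of order $12$.
\end{theorem}

Here is the plan of the proofs. We attach a small subcube to each given word $x$, and we build a Latin hypercube in which all of these subcubes can be switched at the same time. To keep the subcubes apart, we make the new symbols remember the sum of the coordinates of $x$. This costs a factor $r$ in the order and gives Theorem \ref{quad}. The cost is much lower if only a few sums occur.

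We therefore replace the given set by a signed set that has the same line sums and only a few coordinate sums. A word with many new symbols can store its sum in small pieces, one piece per symbol. A word with few new symbols has no room for this, but such words give problems of small dimension, which we solve by averaging and rounding.

Several ingredients come from earlier work. Switching subcodes inside a product is the method of Potapov \cite{Pot}. The splitting and cancelling in Step II adapts Keevash's clique exchanges \cite{Kshort}. Passing through a sparse generating family is also the idea behind refined absorption \cite{DP}. Trades of logarithmic size in cyclic Latin squares, which are related to the expansion in Step III, appear in \cite{Sz}. The proofs below use no decomposition theorem.

We write $\one_P$ for the indicator function of $P$, and $\delta_z$ for that of a point or symbol $z$. A \emph{trade} is an integer function on $\Sigma^q$ whose sum on every line is zero. If $z_i\ne z_i'$ for all $i$, then the \emph{octahedron}
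\[
O(z,z'):=\bigotimes\nolimits_{i\in[q]}(\delta_{z_i}-\delta_{z_i'})=\sum\nolimits_{T\subseteq[q]}(-1)^{|T|}\delta_{z_T}
\]
is a trade. Here $z_T$ agrees with $z'$ on $T$ and with $z$ elsewhere. A line that meets the support of an octahedron does so in exactly two points, and these have opposite signs.

We shall need three standard tools.

\emph{Products.} Let $H\subseteq\Sigma^q$ be a Latin hypercube, and for each $x\in H$ let $H_x\subseteq\Gamma^q$ be a Latin hypercube. Then $\{(x,y):x\in H,\ y\in H_x\}$ is a Latin hypercube on $\Sigma\times\Gamma$.

\emph{Enlarging.} A Latin hypercube of order $m$ embeds in one of every order $n\ge2m$. Indeed, by Evans' theorem there is a quasigroup of order $n$ with a subquasigroup of order $m$. The equation $(\cdots(x_1x_2)\cdots)x_{q-1}=x_q$ defines a Latin hypercube with a subhypercube of order $m$, and we replace the latter by the given one.

\emph{Rounding} (Beck and Fiala \cite{BF}). If $v_1,\dots,v_N$ are real vectors with $\|v_j\|_1\le D$ and $c_1,\dots,c_N\in\mathbb R$, then there are integers $c_j'$ with $\|\sum_j(c_j-c_j')v_j\|_\infty\le D$. To see this, call $j$ free if $c_j\notin\Z$, and call a coordinate large if the absolute values of the free vectors sum to more than $D$ there. While there is a free index, there are fewer large coordinates than free indices. So we can move the free $c_j$ until one more becomes an integer, without changing any large coordinate of $\sum c_jv_j$. A coordinate that is no longer large changes by at most $D$ afterwards.

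Section \ref{nec} contains lower bounds and the definition of width. Theorems \ref{main}--\ref{quad} are proved in Section \ref{proofs}. Section \ref{cons} gives some consequences, and Section \ref{open} lists open problems.

\section{Necessary Conditions and the Definition of Width}\label{nec}

Suppose that a Latin hypercube of order $r$ lies in one of order $n>r$. Fixing $d-2$ positions at old symbols gives a Latin square of order $n$ with a subsquare of order $r$, so $n\ge2r$. Thus the bound in Theorem \ref{main} cannot be less than $2r$ in any dimension. In contrast with squares, $2r$ is not always enough.

\begin{proposition}\label{fail}
Some partial Latin hypercube of dimension $5$ and order $2$ is not contained in any Latin hypercube of order $4$.
\end{proposition}

\begin{proof}
Let $P$ consist of $000000$, $111000$, the words $z110$ with $z\in\{0,1\}^3$ of even weight, and the words $z101$ with $z\in\{0,1\}^3$ of odd weight. This is a code. Suppose that $P\subseteq H$, where $H$ is a Latin hypercube on $\{0,1,0',1'\}$.

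No binary word $z100$ lies in $H$, as it is collinear with a word of $P$. So the line in direction $1$ through such a word meets $H$ in a word whose first symbol is primed. This symbol changes whenever $z_2$ or $z_3$ does. Hence it is $(c_1+z_2+z_3)'$ for some constant $c_1$, with addition modulo $2$. Likewise, in direction $2$ the symbol is $(c_2+z_1+z_3)'$.

The only binary words $z000$ in $H$ are $000000$ and $111000$. If $z_2\ne z_3$, then the line in direction $1$ through $z000$ contains neither of them, so it carries a primed symbol. This symbol differs from the one found for $z100$, so it is $c_1'$. Likewise, if $z_1\ne z_3$, then the line in direction $2$ through $z000$ carries $c_2'$.

Now let $e\in\{0,1\}$. The pairs $(u,v)$ with $uve000\in H$ form a permutation, and they include $(e,e)$, $(c_1',1-e)$ and $(1-e,c_2')$. The fourth pair must be $((c_1+1)',(c_2+1)')$. It is the same for both values of $e$, so $H$ contains two points of a line in direction $3$, a contradiction.
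\end{proof}

We now introduce the quantity that governs our upper bounds. We identify the original alphabet with $\Z_r$, and put $s(x):=x_1+\dots+x_q$ for $x\in\Z_r^q$. Let $M$ be a finite set of \emph{markers} containing an element $0$, and identify $\Z_r$ with $\Z_r\times\{0\}$. We write a point of $(\Z_r\times M)^q$ as $z=(x,w)$, with $x\in\Z_r^q$ and $w\in M^q$.

The \emph{sum} of $z$ is $s(z):=s(x)$, and its \emph{level} is the number of nonzero entries of $w$. The points with a given $w$ form the \emph{block} $w$. The \emph{width} of a real function $f$ on $(\Z_r\times M)^q$ is
\[
\|f\|:=\max_{w\in M^q}\ \sum_{\sigma\in\Z_r}\ \max\big\{|f(x,w)|:s(x)=\sigma\big\}.
\]
Width is a norm, and it is at least the supremum norm. For a set $N$, the inequality $\|\one_N\|\le K$ says that the points of $N$ in any one block have at most $K$ different sums.

We shall use two simple facts. First, distinct collinear points in the same block have different sums. Second, an integer function $f$ of width at most an integer $K$ is a sum of $K$ integer functions of width at most $1$. Indeed, in each block there are at most $K$ nonempty sets of the form $\{z:s(z)=\sigma,\ |f(z)|\ge j\}$, indexed by $\sigma\in\Z_r$ and $j\ge1$, and we use the sign of $f$ on each of them.

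Theorem \ref{multi} is a consequence of the following two propositions. In both, $P\subseteq\Z_r^q$ is a simple partial $\lambda$-Latin hypercube.

\begin{proposition}\label{reduce}
Suppose that an integer function $Z$ on $(\Z_r\times M)^q$ has the same line sums as $\one_P$, and that $\|Z\|\le K$ for a positive integer $K$. Then $P$ embeds in a simple $\lambda$-Latin hypercube of every order $n\ge2^{15}\lambda^4K^{10}|M|^{12}r$.
\end{proposition}

\begin{proposition}\label{fill}
Let $k\ge1$, let $p$ be a prime power with $p\ge3^k$ and $p^k\ge r$, and let $\ell:=\lceil\log_2r\rceil+1$. There are a marker set $M$ with $|M|=1+k3^kp$ and an integer function $Z$ on $(\Z_r\times M)^q$ that has the same line sums as $\one_P$ and satisfies $\|Z\|\le\lambda(2\ell^{8k^2})^k$.
\end{proposition}

\section{Proofs of the Embedding Theorems}\label{proofs}

The proof has five steps. In Step I we prove Theorem \ref{quad} and embed codes of small width. In Step II we prove Proposition \ref{reduce}. Step III treats a bounded number of directions, and Step IV uses this to prove Proposition \ref{fill}. In Step V we choose the parameters.

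\subsection*{Step I}
For $x\in\Z_r^q$ put
\[
x_i^*:=\sum\nolimits_{j<i}x_j-\sum\nolimits_{j>i}x_j .
\]
For $T\subseteq[q]$, let $x^T$ be the word with entry $x_i^*$ for $i\in T$ and entry $x_i$ for $i\notin T$. We call $T$ \emph{odd} if $|T|$ is odd.

\begin{lemma}\label{reflect}
Let $T$ be odd.
\begin{enumerate}
\item[(a)] All the words $x^T$ lie in one Latin hypercube $C_T\subseteq\Z_r^q$.
\item[(b)] If $x\ne y$ and $x^T=y^T$, then $x$ and $y$ differ exactly in the positions of $T$, and $s(x)\ne s(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=\{t_1<\dots<t_h\}$. In $\sum_a(-1)^{a-1}x^*_{t_a}$, the coefficient of $x_j$ is $0$ if $j\in T$, and it is $(-1)^{|T\cap[j]|}$ otherwise. So $v=x^T$ satisfies
\[
\sum\nolimits_a(-1)^{a-1}v_{t_a}=\sum\nolimits_{j\notin T}(-1)^{|T\cap[j]|}v_j .
\]
All coefficients are $\pm1$, so this equation defines a Latin hypercube. This proves (a).

For (b), the word $u=x-y$ vanishes outside $T$, and $u_t^*=0$ for $t\in T$. Hence $0=u^*_{t_{a+1}}-u^*_{t_a}=u_{t_a}+u_{t_{a+1}}$ for $a<h$. The entries of $u$ on $T$ are therefore $c,-c,\dots,c$ for some $c\ne0$, and $s(u)=c$.
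\end{proof}

\begin{lemma}\label{switch}
Let $N\subseteq(\Z_r\times M)^q$, let $F\supseteq M$ be finite, and assign a word $b(z)\in F^q$ to each $z=(x,w)\in N$. Let $b_T(z)$ agree with $b(z)$ on $T$ and with $w$ elsewhere. Suppose that, for each odd $T$ and each $v\in\Z_r^q$, the words $b_T(z)$ of the points $z=(x,w)\in N$ with $x^T=v$ are distinct and lie in a common Latin hypercube on $F$. Then $N$ embeds in a Latin hypercube of order $2r|F|$.
\end{lemma}

\begin{proof}
We use the alphabet $\{0,1\}\times\Z_r\times F$, in which an old symbol $(a,\mu)$ is $(0,a,\mu)$. Apply the product construction twice. The first components range over the binary words of odd weight, which are the indicators of the odd sets $T$. Given $T$, the second components range over $C_T$. Given $T$ and $v\in C_T$, the third components range over the Latin hypercube in the hypothesis. Call the resulting Latin hypercube $H_0$.

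For $z=(x,w)\in N$, let $z_i':=(1,x_i^*,b(z)_i)$. The negative points of $O(z,z')$ are the points $z_T=(\one_T,x^T,b_T(z))$ with $T$ odd. They lie in $H_0$, and they are distinct for distinct pairs $(z,T)$. Hence
\[
\one_{H_0}+\sum\nolimits_{z\in N}O(z,z')
\]
is a nonnegative integer function with all line sums equal to $1$. It is therefore the indicator of a Latin hypercube $H$. No point of $H_0$ consists of old symbols only, and the only such point of $O(z,z')$ is $z$. So $N$ embeds in $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quad}]
Let $P\subseteq\Z_r^q$ be a code, and let $m:=\max\{r,3\}$. We apply Lemma \ref{switch} with $M=\{0\}$, $F=\Z_m$ and $b(x)=(s(x),\dots,s(x))$, reading $s(x)$ as one of $0,\dots,r-1$.

Fix an odd $T=\{t_1<\dots<t_h\}$ and a word $v$. By Lemma \ref{reflect}(b), the words $b_T(x)$ with $x\in P$ and $x^T=v$ are distinct. Each has the form $c\one_T$. If $h=1$, then there is at most one such word, because $P$ is a code, and one word lies in some Latin hypercube.

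If $h\ge3$, let $\circ$ be an idempotent quasigroup operation on $\Z_m$; one exists for every $m\ne2$. The equation
\[
\big((\cdots(y_{t_1}\circ y_{t_2})\circ\cdots)\circ y_{t_{h-1}}\big)+\sum\nolimits_{j\notin T}y_j=y_{t_h}
\]
defines a Latin hypercube that contains every word $c\one_T$. So $P$ embeds in order $2rm$, and by enlarging, in every order $n\ge4rm$.
\end{proof}

The same construction is cheaper when there are few sums.

\begin{lemma}\label{few}
A code $N\subseteq(\Z_r\times M)^q$ with $\|\one_N\|\le K$, where $K$ is a positive integer, embeds in a Latin hypercube of every order $n\ge72K^2|M|^4r$.
\end{lemma}

\begin{proof}
Give $M$ the structure of a cyclic group. In each block, number the sums that occur in $N$ by distinct elements of $[K]$. For $z=(x,w)\in N$, let $\beta(z)\in M\times[K]$ be the pair formed by $\sum_iw_i$ and the number of $s(x)$ in block $w$. Let
\[
F_0:=M\times\big(\{0\}\cup(M\times[K])\big),\qquad b(z)_i:=(w_i,\beta(z)),
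\]
and identify $\mu\in M$ with $(\mu,0)\in F_0$.

Let $T$ be odd, and let $z=(x,w)$ and $\tilde z=(\tilde x,\tilde w)$ be distinct points of $N$ with $x^T=\tilde x^T$. We claim that $b_T(z)$ and $b_T(\tilde z)$ differ in at least two positions. They differ wherever $w$ and $\tilde w$ do, so we may assume that $w$ and $\tilde w$ differ in at most one position. Since $N$ is a code, we then have $x\ne\tilde x$. By Lemma \ref{reflect}(b), $x$ and $\tilde x$ differ exactly on $T$ and have different sums.

It follows that $\beta(z)\ne\beta(\tilde z)$: the second components differ if $w=\tilde w$, and the first components differ otherwise. So $b_T(z)$ and $b_T(\tilde z)$ differ on all of $T$. Hence they differ wherever $z$ and $\tilde z$ do, which proves the claim.

Thus, for each $T$ and $v$, the words in the hypothesis of Lemma \ref{switch} are distinct and form a code on $F_0$. We have $|F_0|\le3K|M|^2$. By Theorem \ref{quad}, each of these codes lies in a Latin hypercube on a fixed set $F\supseteq F_0$ of size $18K^2|M|^4$. Now apply Lemma \ref{switch} and enlarge.
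\end{proof}

\subsection*{Step II}
We prove Proposition \ref{reduce}. Put $\Sigma:=\Z_r\times M$, and regard $M$ as a cyclic group. Write $Z=Z_1+\dots+Z_K$, where each $Z_j$ is an integer function of width at most $1$. Each point $z=(x,w)$ in the support of $Z_j$ gives one \emph{member}, with sign $\varepsilon_z:=Z_j(z)$ and \emph{color} $(j,\sum_iw_i)$. Let $A$ be the set of the $K|M|$ possible colors.

Two members of the same color cannot lie on a common line. Indeed, they would come from the same $Z_j$ and lie in the same block. They would then have the same sum, and so they would be equal. Therefore
\begin{equation}\label{color}
\text{a member is determined by its color and any line through it.}
\end{equation}

Let $\Lambda:=\{0\}\cup A\cup A^2$. We call the elements of $\Lambda$ \emph{labels}; those in $A$ are \emph{single} and those in $A^2$ are \emph{double}. We work on the alphabet $\Sigma\times\Lambda$, identifying $\Sigma$ with $\Sigma\times\{0\}$. Forgetting the labels projects points to points and lines to lines.

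For a member $z$ of color $a$, let $O_z:=\bigotimes_i(\delta_{(z_i,0)}-\delta_{(z_i,a)})$. The function
\[
D_0:=\one_P-Z+\sum\nolimits_z\varepsilon_zO_z
\]
is a trade, and it equals $\one_P$ on $\Sigma^q$. The point of $O_z$ whose only nonzero label is in position $i$ is called the \emph{port} of $z$ in direction $i$. Its value in $D_0$ is $-\varepsilon_z$.

Let $\gamma$ be a line of $\Sigma^q$ in direction $i$. The signs of the members on $\gamma$ add up to $|P\cap\gamma|$. So we can match every negative member on $\gamma$ with a positive one, leaving at most $\lambda$ positive members unmatched. For a matched pair consisting of a positive member $z$ of color $a$ and a negative member $y$ of color $b$, define the \emph{connector}
\[
(\delta_{(z_i,a)}-\delta_{(y_i,b)})\otimes\bigotimes\nolimits_{j\ne i}(\delta_{(z_j,0)}-\delta_{(z_j,(a,b))}),
\]
in which the first factor occupies position $i$. This is an octahedron, and it cancels the ports of $z$ and $y$ in direction $i$. Each of its other points has one single label and at least one double label.

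Let $D$ be the sum of $D_0$ and all connectors. It is a trade, and it equals $\one_P$ on $\Sigma^q$. Every point of its support outside $\Sigma^q$ projects to a member.

We examine $D$ on a line $\gamma'$ of $(\Sigma\times\Lambda)^q$ in direction $m$ that meets its support. There are three cases, according to the labels in the $q-1$ fixed positions.

\emph{Case 1: all these labels are $0$.} The support of $D$ on $\gamma'$ consists of points of $P$, with value $1$, and of at most $\lambda$ uncancelled ports, with value $-1$.

\emph{Case 2: some label is single and none is double.} By \eqref{color}, exactly one octahedron $O_z$ meets $\gamma'$, and it does so in two points of opposite signs. A connector can meet $\gamma'$ only if there is just one nonzero fixed label. In that case one of the two points is a port of $z$, and the connector is the one that cancels this port. On $\gamma'$ it replaces the port by another point with the same sign. So $D$ has one value $1$ and one value $-1$ on $\gamma'$, and is zero elsewhere on it.

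\emph{Case 3: some label is double, say $(a,b)$.} Only connectors meet $\gamma'$, and we claim that only one does. If there is a single label in a fixed position $i$, then \eqref{color} determines the member of that color on the projection of $\gamma'$. The connector is the one that cancels the port of this member in direction $i$. If there is no single label in a fixed position, then the connector belongs to the members of colors $a$ and $b$ on the projection of $\gamma'$. Again $D$ has one value $1$ and one value $-1$ on $\gamma'$, and is zero elsewhere on it.

Thus $D$ takes values in $\{0,\pm1\}$. Let $N$ be the set of points where $D=-1$. Each uncancelled port lies on exactly one line of Case 1. So we can choose $\rho:N\to[\lambda]$ to be injective on each such line, and then
\[
N^+:=\{(z,\rho(z)):z\in N\}
\]
is a code of length $q+1$. We regard it as a code on $\Z_r\times M'$, where $M'$ is the disjoint union of $M\times\Lambda$ and $[\lambda]$, and the last symbol has $\Z_r$-component $0$. Since the points of $N$ project to members, $\|\one_{N^+}\|\le K$. Moreover $|M'|\le4\lambda K^2|M|^3$.

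By Lemma \ref{few}, $N^+$ embeds in a Latin hypercube $H^+$ of any order $n\ge2^{15}\lambda^4K^{10}|M|^{12}r$. Let
\[
H_0:=\{z:(z,\rho)\in H^+\text{ for some }\rho\in[\lambda]\}.
\]
This is a union of $\lambda$ disjoint Latin hypercubes, and $H_0\cap(\Sigma\times\Lambda)^q=N$. Hence $\one_{H_0}+D$ takes only the values $0$ and $1$, has all line sums equal to $\lambda$, and equals $\one_P$ on $\Z_r^q$. This proves Proposition \ref{reduce}. \qed

\subsection*{Step III}
Recall that $\ell=\lceil\log_2r\rceil+1\ge2$. Fix a set $U\subseteq[q]$ of size $t\ge1$ and a nonempty set $Y$ of nonzero markers. Let $\mathcal R_U$ be the set of points whose markers lie in $Y$ in the positions of $U$ and are $0$ elsewhere.

A \emph{$U$-line} is a nonempty intersection of $\mathcal R_U$ with a line whose direction is in $U$. A function on $\mathcal R_U$ is \emph{$U$-null} if it sums to zero on every $U$-line. For example, the \emph{$U$-octahedron}
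\[
\bigotimes\nolimits_{i\in U}(\delta_{z_i}-\delta_{z_i'})\otimes\bigotimes\nolimits_{i\notin U}\delta_{z_i}
\]
is $U$-null for $z,z'\in\mathcal R_U$. Here we allow $z_i=z_i'$, in which case it is zero.

The loss in the next lemma depends on neither $q$ nor $|Y|$.

\begin{lemma}\label{low}
Let $m$ and $B$ be positive integers. Let $f$ be an integer function on $\mathcal R_U$ with $\|f\|\le mB$, whose sums on $U$-lines have absolute value at most $B$. Then
\[
f=g+f_1+\dots+f_m,
\]
where $g,f_1,\dots,f_m$ are integer functions on $\mathcal R_U$ of width at most $\ell^{8t^2}B$, and $f_1,\dots,f_m$ are $U$-null.
\end{lemma}

\begin{proof}
Represent $\Z_r$ by $0,\dots,r-1$. Let $S$ be the set of residues with fewer than $t$ ones in their binary expansion, so that $|S|\le\ell^t$. Call a function \emph{reduced} if it is supported on points whose sums lie in $S$. The width of a reduced function is at most $\ell^t$ times its supremum norm.

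\emph{Reducing.} Suppose that $s(z)$ has $h\ge t$ binary ones. By a rule that depends only on $s(z)$, divide these ones into $t$ groups indexed by $U$, each of size at least $\lfloor h/t\rfloor$. For $i\in U$, obtain $z_i'$ from $z_i$ by subtracting the value of group $i$ from its $\Z_r$-component. Subtracting the resulting $U$-octahedron from $\delta_z$ leaves a signed sum of $2^t-1$ points in the same block. Each of their sums has at most $(1-\frac1{2t})h$ binary ones.

We repeat this until all sums lie in $S$, which takes at most $2t\ln\ell+1$ rounds. The result is denoted by $E\delta_z$; if $s(z)\in S$, then $E\delta_z=\delta_z$. It is a signed sum of at most
\[
J:=\ell^{3t^2}\ge2^{t(2t\ln\ell+1)}
\]
translates of $z$, and the signs and translation vectors depend only on $s(z)$. Extend $E$ linearly. For every real function $u$ on $\mathcal R_U$, the function $Eu$ is reduced and $u-Eu$ is $U$-null. Moreover
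\[
\|Eu\|\le J\|u\|,
\]
because the part of $u$ with a given block and a given sum is mapped to a signed sum of at most $J$ translates of itself.

\emph{Rounding.} We claim that every reduced $U$-null real function $u$ is within $2^tJ$, in the supremum norm, of a reduced $U$-null integer function. Fix $z'\in\mathcal R_U$, and let $\Omega_z$ be the $U$-octahedron formed from $z$ and $z'$. Then $u=\sum_zu(z)\Omega_z$, because on expanding the products, all terms that involve a symbol of $z'$ cancel by $U$-nullity. Hence
\[
u=Eu=\sum\nolimits_zu(z)\,E\Omega_z .
\]
Each $E\Omega_z$ is a reduced $U$-null integer function with $\|E\Omega_z\|_1\le2^tJ$. The claim follows from the Beck--Fiala lemma.

\emph{Averaging.} For $i\in U$, let $A_i$ be the operator that averages a function over the $U$-lines in direction $i$. These operators are commuting projections. Put
\[
g_0:=f-\prod\nolimits_{i\in U}(1-A_i)f .
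\]
Then $f-g_0$ is $U$-null. A $U$-line has at least $r$ points, so $|A_if|\le B/r$ everywhere, and further averaging preserves this bound. Thus $g_0$ is a sum of fewer than $2^t$ functions of supremum norm at most $B/r$. It follows that $\|g_0\|\le2^tB$.

\emph{Splitting.} The function $u:=Ef-Eg_0$ is reduced and $U$-null, and $\|u\|\le2^{t+1}JmB$. Let $u_0:=0$. For $a\in[m]$, let $u_a$ be a reduced $U$-null integer function within $2^tJ$ of $(a/m)u$. Write $f=f_1'+\dots+f_m'$, where the $f_a'$ are integer functions of width at most $B$. Define
\[
f_a:=(f_a'-Ef_a')+(u_a-u_{a-1}),\qquad g:=Ef-u_m=Eg_0+(u-u_m).
\]
These are integer functions with sum $f$, and each $f_a$ is $U$-null. Finally,
\[
\|f_a\|\le(1+J)B+\ell^t2^{t+2}JB,\qquad \|g\|\le2^tJB+\ell^t2^tJ .
\]
Both bounds are at most $\ell^t2^{t+3}JB\le\ell^{8t^2}B$.
\end{proof}

\subsection*{Step IV}
Let $k$ and $p$ be as in Proposition \ref{fill}. Let $\Phi_j$ be the set of the $p^j$ polynomials of degree less than $j$ over $\mathbb F_p$, and let $W:=\{\mathsf L,\mathsf C,\mathsf R\}^k\times\mathbb F_p$. We construct trades in which every nonzero symbol, up to the first $k$, reveals a new piece of a polynomial. This is achieved with an alphabet that does not depend on the number of positions.

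\begin{lemma}\label{tail}
Let $j\in[k]$, and let $V$ be a finite ordered set. There are trades $\tau_\varphi$ on $(\{0\}\cup W)^V$, for $\varphi\in\Phi_j$, with values in $\{0,\pm1\}$ and with $\tau_\varphi(0,\dots,0)=1$, such that every word with $m$ nonzero entries lies in the support of at most $p^{\max\{j-m,0\}}$ of them.
\end{lemma}

\begin{proof}
Let $\nu_0$ be the empty word. For $m\ge1$, consider the formal signed sum of words
\[
\nu_m:=\sum_{i=1}^m\mathsf L^{i-1}\mathsf C\,\mathsf R^{m-i}-\sum_{i=1}^{m-1}\mathsf L^i\mathsf R^{m-i}.
\]
We claim that deleting position $a$ from every word turns $\nu_m$ into $\nu_{m-1}$. This is clear for $m=1$. For $m\ge2$, the first sum becomes the first sum of $\nu_{m-1}$ together with the extra word $\mathsf L^{a-1}\mathsf R^{m-a}$. The second sum becomes the second sum of $\nu_{m-1}$ together with the same extra word. This proves the claim. Note also that no word of $\nu_m$ is constant when $m\ge2$.

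We \emph{refine} a word as follows. For each letter $b$ that occurs in it, say $m$ times, we place $\nu_m$ on the positions carrying $b$, and we append the new letters to the old ones. We then multiply out over all $b$. By the claim, refinement commutes with deleting a position. Each resulting word determines the word it came from. It also has more distinct letters than that word, unless the letters were already all distinct.

For $T\subseteq V$, refine a constant word on $T$ a total of $k$ times, and discard the initial constant letter. We obtain a sum $\mu_T$ of distinct words over $\{\mathsf L,\mathsf C,\mathsf R\}^k$, with coefficients $\pm1$. Each of these words has at least $\min\{|T|,k\}$ distinct letters. Deleting a position $a\in T$ turns $\mu_T$ into $\mu_{T\setminus\{a\}}$.

Since $p\ge3^k$, we can choose distinct elements $\xi_b\in\mathbb F_p$ for $b\in\{\mathsf L,\mathsf C,\mathsf R\}^k$. Obtain $\mu_T^\varphi$ from $\mu_T$ by replacing each letter $b$ by $(b,\varphi(\xi_b))$ and filling $V\setminus T$ with zeros. Put
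\[
\tau_\varphi:=\sum\nolimits_{T\subseteq V}(-1)^{|T|}\mu_T^\varphi .
\]
For $a\notin T$, the terms indexed by $T$ and $T\cup\{a\}$ cancel when we sum along direction $a$. So $\tau_\varphi$ is a trade. A word of its support with $m$ nonzero entries prescribes $\varphi$ at $\min\{m,k\}$ or more distinct elements of $\mathbb F_p$. At most $p^{\max\{j-m,0\}}$ polynomials in $\Phi_j$ take these values.
\end{proof}

We now prove Proposition \ref{fill}. Let $W_0,\dots,W_{k-1}$ be disjoint copies of $W$, and let $M:=\{0\}\cup W_0\cup\dots\cup W_{k-1}$. Put $\Theta:=\ell^{8k^2}$ and $B_t:=\lambda(2\Theta)^t$.

We claim that for $0\le t\le k-1$ there is a trade $X_t$ on $(\Z_r\times M)^q$ that uses only the markers in $\{0\}\cup W_0\cup\dots\cup W_t$ and has the following properties.
\begin{enumerate}
\item[(i)] On level $0$ it equals $\one_P$.
\item[(ii)] On each of the levels $1,\dots,t$ it has width at most $B_t$.
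\item[(iii)] On each level $h>t$ it has width at most $B_t\,p^{\max\{k-h,0\}}$.
\end{enumerate}

For $t=0$, use $p^k\ge r$ to choose distinct polynomials $\varphi_\sigma\in\Phi_k$ for $\sigma\in\Z_r$. Take the trades of Lemma \ref{tail} with $V=[q]$, $j=k$ and letters in $W_0$, and put
\[
X_0(x,w):=\one_P(x)\,\tau_{\varphi_{s(x)}}(w).
\]
For fixed $x$ this is a trade in $w$, so $X_0$ is a trade. It satisfies (i). In a block of level $h$, at most $p^{\max\{k-h,0\}}$ sums occur in its support, which gives (iii).

Now let $1\le t\le k-1$, and suppose that $X_{t-1}$ has been constructed. Put $Y:=W_0\cup\dots\cup W_{t-1}$. For each $U\subseteq[q]$ of size $t$, let $f^U$ be the restriction of $X_{t-1}$ to $\mathcal R_U$. By (iii), $\|f^U\|\le p^{k-t}B_{t-1}$.

Since $X_{t-1}$ is a trade, its sum on a $U$-line is the negative of its sum on $r$ collinear points in a single block of level $t-1$. These points have different sums. So the sum on a $U$-line has absolute value at most $B_{t-1}$: this follows from (ii) when $t\ge2$, and from (i) and the hypothesis on $P$ when $t=1$. Lemma \ref{low} with $m=p^{k-t}$ now gives
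\[
f^U=g^U+\sum\nolimits_{\varphi\in\Phi_{k-t}}f^U_\varphi ,
\]
where all terms are integer functions of width at most $\Theta B_{t-1}$, and each $f^U_\varphi$ is $U$-null.

Take the trades $\tau_\varphi$ of Lemma \ref{tail} with $V=[q]\setminus U$, $j=k-t$ and letters in $W_t$. Let $w^U$ denote the word $w$ with its entries outside $U$ replaced by $0$. Extending all functions by zero, define
\[
G^U_\varphi(x,w):=f^U_\varphi(x,w^U)\,\tau_\varphi(w|_V),\qquad X_t:=X_{t-1}-\sum\nolimits_U\sum\nolimits_\varphi G^U_\varphi .
\]
The line sums of $G^U_\varphi$ vanish in the directions of $U$ because $f^U_\varphi$ is $U$-null. They vanish in the other directions because $\tau_\varphi$ is a trade. So $X_t$ is a trade.

Below level $t$ nothing has changed. On level $t$, the function $X_t$ equals $g^U$ on each $\mathcal R_U$ and is zero elsewhere. This gives (i) and (ii).

Consider a block $w$ of level $h>t$. Only one set $U$ can contribute to it, namely the set of positions in which $w$ has a marker from $Y$. The word $w|_V$ then has $h-t$ nonzero entries, so at most $p^{\max\{k-h,0\}}$ polynomials $\varphi$ contribute. Each contribution has width at most $\Theta B_{t-1}$. Since $(1+\Theta)B_{t-1}\le B_t$, property (iii) follows, and the claim is proved.

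Finally, let $Z:=\one_P-X_{k-1}$. It has the same line sums as $\one_P$, and it vanishes on level $0$. By (ii) and (iii), $\|Z\|\le B_{k-1}$. This proves Proposition \ref{fill}. \qed

\subsection*{Step V}
Let $k:=\lceil\ell^{1/4}\rceil$, and let $p$ be the least power of $2$ that is at least $\max\{3^k,r^{1/k}\}$. Proposition \ref{fill} provides $M$ and $Z$, and we take $K:=\lambda(2\ell^{8k^2})^k$. With absolute implied constants,
\[
\log|M|=O(k+\ell/k)=O(\ell^{3/4}),\qquad \log(K/\lambda)=O(k^3\log\ell)=O(\ell^{3/4}\log\ell).
\]
The bound in Proposition \ref{reduce} is therefore at most $\lambda^{14}r\exp\big(O(\ell^{3/4}\log\ell)\big)$. Since $\ell^{3/4}\log\ell=O\big((\log r)^{4/5}\big)$, this proves Theorems \ref{main} and \ref{multi}. \qed

\section{Evans' Theorem for Disjoint Families and in Infinite Dimension}\label{cons}

Adding a position does not change our bounds, so several partial Latin hypercubes can be embedded together at no cost.

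\begin{corollary}
Let $P_1,\dots,P_r\subseteq[r]^q$ be pairwise disjoint partial Latin hypercubes, and let $n$ satisfy the bound in Theorem \ref{main}. Then $[n]^q$ can be partitioned into Latin hypercubes $H_1,\dots,H_n$ such that $P_j$ embeds in $H_j$ for $j\in[r]$.
\end{corollary}

\begin{proof}
Embed the code $\{(x,j):x\in P_j\}$ in a Latin hypercube $H\subseteq[n]^{q+1}$, and put $H_j:=\{x:(x,j)\in H\}$.
\end{proof}

Krotov and Potapov \cite{KP} showed that Latin hypercubes of order $4$ are highly structured in every dimension: each is semilinear or reducible. The case $r=2$ of Theorem \ref{quad} shows that arbitrary patterns already occur in order $12$.

\begin{corollary}
For every $q\ge3$, a subset of $\{0,1\}^q$ is the set of binary words of some Latin hypercube on $\{0,\dots,11\}$ if and only if it is an independent set in the $q$-cube.
\end{corollary}

Because the order does not depend on the dimension, we can also pass to infinitely many positions. Lines and Latin hypercubes are defined as before.

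\begin{corollary}
Let $I$ be an infinite set, and let $P\subseteq[r]^I$ meet every line at most once. If $n$ satisfies the bound in Theorem \ref{main}, then $P$ embeds in a Latin hypercube $H\subseteq[n]^I$.
\end{corollary}

\begin{proof}
Call two words equivalent if they differ in finitely many positions. Each line lies in one equivalence class, so we may treat the classes separately. If a class does not meet $[r]^I$, choose a word $u$ in it, and let $H$ contain the words $x$ of the class with $\sum_i(x_i-u_i)\equiv0\pmod n$.

Otherwise, choose $u\in[r]^I$ in the class. Each requirement on $H$ involves finitely many words. Any finite set of requirements for this class involves only words that agree with $u$ outside a finite set of positions, so it can be satisfied by Theorem \ref{main}. By compactness, all of them can be satisfied.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{open}

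Let $e(r)$ be the least integer such that every partial Latin hypercube of order $r$, of any dimension, embeds in every order $n\ge e(r)$. We have shown that $e(r)$ is finite, and that
\[
2r\le e(r)\le r^{1+o(1)}.
\]
Our method does not remove the factor $r^{o(1)}$. In particular, when $d$ is fixed and $r$ is sufficiently large, the bound $C(d)r$ that follows from \cite{K2} is smaller than ours.

\begin{question}
Is $e(r)=O(r)$?
\end{question}

Proposition \ref{fail} shows that $e(2)>4$, but we have no corresponding example for larger orders.

\begin{question}
Is $e(r)>2r$ for every $r$? For which dimensions does Evans' bound $2r$ hold for all $r$?
\end{question}

We have not tried to optimize the power of $\lambda$ in Theorem \ref{multi}. For squares, Bahmanian \cite{Bah} showed that $2r$ suffices whenever $\lambda\le r$.

\begin{question}
Is there a dimension-free bound $(r+\lambda)^{1+o(1)}$ for simple partial $\lambda$-Latin hypercubes?
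\end{question}

\end{document}
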